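\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cfs}{Theorem (Conlon, Fox and Sudakov)}
\newcommand{\EE}{\mathbb E}

\title{A short proof of the partite Erd\H{o}s--Hajnal theorem\\ for hypergraphs, in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov proved that an $n$-vertex $3$-uniform hypergraph with no induced copy of a fixed hypergraph $H$ contains a complete or empty tripartite subgraph with parts of size $(\log n)^{1/2+\delta(H)}$. We give a short self-contained proof, consisting of H\"older's inequality, a union bound and an induction on edges. It gives a larger $\delta(H)$. It also works unchanged for $k$-uniform hypergraphs, where it gives parts of size $(\log n)^{1/(k-1)+\delta(H)}$ and answers a question of Amir, Shapira and Tyomkyn.
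\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph. It is \emph{$H$-free} if it has no induced copy of $H$. A \emph{homogeneous $s$-box} in a $k$-graph consists of $k$ disjoint sets of $s$ vertices whose transversals are either all edges or all non-edges. In other words, it is a complete or empty $k$-partite subgraph with parts of size $s$. Logarithms are natural.

\paragraph{Known results.}
By a theorem of Erd\H{o}s \cite{E}, every $k$-graph on $n$ vertices has a homogeneous $s$-box with $s=\Omega((\log n)^{1/(k-1)})$. Random $k$-graphs show that this is tight. For $H$-free $3$-graphs, R\"odl and Schacht \cite{RS} gained a factor tending to infinity, using hypergraph regularity. The main theorem of \cite{CFS} (Theorem 1.1 there, made precise as Theorem 3.1) gains a power of $\log n$.

\begin{cfs}
Let $H$ be a $3$-graph on $t$ vertices. For $n$ sufficiently large, every $H$-free $3$-graph on $n$ vertices has a homogeneous $s$-box with $s\ge(\log n)^{1/2+1/(55t^2)}$.
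\end{cfs}

I know of no other proof of this theorem and no improvement of its bound. For some $H$ one cannot do better than $s=O(\log n/\log\log n)$, by a construction of Amir, Shapira and Tyomkyn \cite{AST}. As noted in \cite{CFS}, the original proof does not extend to $k\ge4$. It is asked in \cite[Section 1.2]{AST} whether, for $k\ge4$, being $H$-free improves Erd\H{o}s's bound by a factor tending to infinity.

\paragraph{What is new.}
We give a short proof of the following statement.

\begin{theorem}\label{main}
Let $t\ge k\ge3$, let $H$ be a $k$-graph on $t$ vertices, and put $\delta=1/(9t^{k-1})$. For $n$ sufficiently large, every $H$-free $k$-graph on $n$ vertices has a homogeneous $s$-box with
\[
s\ge(\log n)^{\frac1{k-1}+\delta}.
\]
\end{theorem}

The case $k=3$ is the theorem of Conlon, Fox and Sudakov, with $9$ in place of $55$. (If $t<k$, there are no large $H$-free $k$-graphs.) The case $k\ge4$ answers the question from \cite{AST} and is, to my knowledge, new.

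The whole proof is in Section~\ref{proof}. Suppose that $G$ has no homogeneous $s$-box, and sample $2s$ random vertices for each vertex of $H$. H\"older's inequality shows that any prescribed family of transversal $k$-sets of the sample is exponentially unlikely to be homogeneous, as it would be in a random hypergraph. A union bound then shows that edges and non-edges are both well distributed in the sample. This lets us impose the edges and non-edges of $H$ one at a time.

For comparison, the proof in \cite{CFS} has two main parts. The first embeds $H$ vertex by vertex, maintaining candidate sets and bi-dense candidate graphs with a hierarchy of parameters. The second extracts a box by two rounds of cleaning and four applications of Zarankiewicz-type lemmas. The proof below needs no candidate sets, bi-density, cleaning or Zarankiewicz-type lemma.

Section~\ref{extra}, which is not needed for Theorem~\ref{main}, adds a short argument that improves the order of magnitude of the gain for $3$-graphs.

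\begin{theorem}\label{linear}
For $k=3$, Theorem~\ref{main} holds with $\delta=1/(18t)$.
\end{theorem}

We do not reach the exponent $1/(k-2)-o(1)$ conjectured in \cite{CFS}. The separate result of that paper on stepping-up colourings is not discussed here.

\paragraph{Sources of the ideas.}
The argument of Lemma~\ref{holder} is taken from Mubayi's recent proof of the hypergraph blow-up theorem \cite{M}. So is the idea of playing it against the small number of patterns defined by lower-order data. The inequality behind it is the weak H\"older property of complete partite hypergraphs; see Hatami \cite{H} for graphs. Our contribution is to use it as a tail bound that tolerates a small proportion of exceptions (Lemma~\ref{union}), and to combine this with an edge-by-edge embedding. That embedding is modelled on the proof of the Lov\'asz local lemma \cite{EL} and on the standard telescoping proof of counting lemmas, as in \cite[Section 6]{CFZ}. No result of these papers is assumed.

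\section{Proof of Theorem~\ref{main}}\label{proof}

Throughout, $k$, $t$ and $\delta$ are fixed and $n$ is large. Put
\[
L=\log n,\qquad s=\bigl\lceil L^{\frac1{k-1}+\delta}\bigr\rceil,\qquad m=2s,\qquad
\lambda=\frac{L}{4m^{k-1}},\qquad \rho=L^{-k\delta}.
\]
Since $\lambda=\Theta(L^{-(k-1)\delta})$, we have
\begin{equation}\label{small}
\rho\to0\qquad\text{and}\qquad \rho\log(1/\rho)=o(\lambda).
\end{equation}
Let $G$ be a $k$-graph on $n$ vertices with no homogeneous $s$-box, and let $V(H)=[t]$. We will find an induced copy of $H$ in $G$.

Fix disjoint sets $V_1,\dots,V_t\subseteq V(G)$, each of size at least $n^{2/3}$. For each $i$ choose a list $x_i(1),\dots,x_i(m)$ of uniformly random vertices of $V_i$, with all $tm$ choices independent. For a $k$-set $e\subseteq[t]$, call the elements $a=(a_i)_{i\in e}$ of the grid $[m]^e$ \emph{cells}. A cell $a$ is \emph{good} if $G$ agrees with $H$ on it, that is, if
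\[
\{x_i(a_i):i\in e\}\in E(G)\iff e\in E(H).
\]
Otherwise it is \emph{bad}. In the two lemmas $e$ is fixed, and we relabel so that $e=[k]$.

\subsection*{Step 1: H\"older's inequality}

\begin{lemma}\label{holder}
For every $J\subseteq[m]^k$, the probability $P(J)$ that all cells of $J$ are bad is at most $\exp(-\lambda|J|)$.
\end{lemma}

\begin{proof}
First take the whole grid. If all cells are bad, then one of the $k$ lists has fewer than $s$ distinct entries, since $G$ has no homogeneous $s$-box. Hence
\begin{equation}\label{full}
P([m]^k)\le\sum_{i=1}^k\binom{|V_i|}{s}\Bigl(\frac{s}{|V_i|}\Bigr)^{2s}
\le k\Bigl(\frac{s^2}{n^{2/3}}\Bigr)^{s}\le n^{-s/2}=\exp(-\lambda m^k).
\end{equation}

Now take any $J$ and a direction $i\in[k]$. Cut $J$ into the slices $\{a\in J:a_i=u\}$ for $u\in[m]$. Let $J^{i,u}$ be the result of copying slice $u$ to all $m$ positions. Thus a cell is in $J^{i,u}$ exactly when changing its $i$th coordinate to $u$ gives a cell of $J$.

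Condition on all lists except the $i$th, and let $g_u$ be the conditional probability that all cells of slice $u$ are bad. This event depends only on $x_i(u)$, and the entries $x_i(1),\dots,x_i(m)$ are independent and identically distributed. So H\"older's inequality gives
\[
P(J)=\EE\prod_{u=1}^m g_u\le\prod_{u=1}^m\bigl(\EE\, g_u^m\bigr)^{1/m}=\prod_{u=1}^mP(J^{i,u})^{1/m}.
\]
Apply this in directions $1,\dots,k$ in turn. This bounds $P(J)$ by a product with one factor $P(J')^{1/m^k}$ for each $(u_1,\dots,u_k)\in[m]^k$. Here $J'$ is the whole grid if $(u_1,\dots,u_k)\in J$, and is empty otherwise. As $P(\emptyset)=1$, we get $P(J)\le P([m]^k)^{|J|/m^k}$, and \eqref{full} finishes the proof.
\end{proof}

\subsection*{Step 2: a union bound}

A subset of a product of $k$ sets is a \emph{cylinder intersection} if it has the form $C_1\cap\dots\cap C_k$, where membership of $C_i$ does not depend on the $i$th coordinate. For $k=3$, this is just the set of triangles of a tripartite graph. The grid $[m]^k$ has at most $2^{km^{k-1}}$ cylinder intersections.

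\begin{lemma}\label{union}
With probability at least $1-1/m$, every cylinder intersection $T\subseteq[m]^k$ contains at least $2\rho|T|-m^{k-1}$ good cells.
\end{lemma}

\begin{proof}
If $T$ fails, then $|T|>m^{k-1}/(2\rho)$, and deleting at most $2\rho|T|$ cells from $T$ leaves only bad cells. For $0<\alpha\le1$, the number of subsets of $T$ of size at most $\alpha|T|$ is at most $\alpha^{-\alpha|T|}(1+\alpha)^{|T|}\le(3/\alpha)^{\alpha|T|}$. By Lemma~\ref{holder} and \eqref{small}, a given $T$ with $|T|>m^{k-1}/(2\rho)$ therefore fails with probability at most
\[
\Bigl(\frac3{2\rho}\Bigr)^{2\rho|T|}\exp\bigl(-\lambda(1-2\rho)|T|\bigr)
\le\exp\Bigl(-\frac{\lambda|T|}2\Bigr)\le\exp\Bigl(-\frac{\lambda}{4\rho}\,m^{k-1}\Bigr).
\]
Since $\lambda/\rho\to\infty$, the sum over the at most $2^{km^{k-1}}$ choices of $T$ is at most $\exp(-m^{k-1})\le1/m$.
\end{proof}

\subsection*{Step 3: one edge at a time}

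As $m>\binom tk$, we can fix the lists so that the conclusion of Lemma~\ref{union} holds for every $k$-set $e\subseteq[t]$. Each such $e$ meets at most $\Delta=k\binom{t-1}{k-1}$ of the $k$-subsets of $[t]$, itself included. Our choice of $\delta$ gives $k\delta\Delta\le\frac{k^2}{9(k-1)!}\le\frac1{k-1}$, and so
\begin{equation}\label{large}
\rho^\Delta\ge L^{-1/(k-1)}\ge1/m.
\end{equation}

Choose $a\in[m]^t$ uniformly at random. For a family $F$ of $k$-subsets of $[t]$, say that $a$ \emph{satisfies} $F$ if the cell $(a_i)_{i\in f}$ is good for every $f\in F$. Let $p(F)$ be the probability of this event. We claim that
\begin{equation}\label{claim}
p(F\cup\{e\})\ge\rho\,p(F)\qquad\text{for every family $F$ and every $k$-set $e\notin F$.}
\end{equation}

We use induction on $|F|$. Let $F_0$ consist of the members of $F$ disjoint from $e$. We obtain $F$ from $F_0$ by adding at most $\Delta-1$ sets one at a time, so the induction hypothesis gives $p(F)\ge\rho^{\Delta-1}p(F_0)$. (For $F=\emptyset$ this is trivial.) By \eqref{large},
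\[
p(F_0)/m\le\rho\,p(F).
\]

Whether $a$ satisfies $F_0$ depends only on the coordinates outside $e$. Fix these coordinates in any way that satisfies $F_0$, and let $T\subseteq[m]^e$ be the set of completions that satisfy $F$. Every $f\in F$ misses some element of $e$, so $T$ is a cylinder intersection. The completions that satisfy $F\cup\{e\}$ are the good cells of $T$, and there are at least $2\rho|T|-m^{k-1}$ of them. Summing over the choices of the outside coordinates and dividing by $m^t$, we get
\[
p(F\cup\{e\})\ge2\rho\,p(F)-p(F_0)/m\ge\rho\,p(F).
\]
This proves \eqref{claim}.

Since $p(\emptyset)=1$, it follows that some $a$ satisfies the family of all $k$-subsets of $[t]$. The vertices $x_1(a_1),\dots,x_t(a_t)$ are distinct because the $V_i$ are disjoint, and they induce a copy of $H$. This proves Theorem~\ref{main}.\qed

\paragraph{More colours.}
Suppose that $G$ and $H$ are colourings of complete $k$-graphs with any number of colours. Call a cell of $[m]^e$ good if its $k$-set has the colour of $e$. The same proof shows that if $G$ has no copy of $H$, then there are $k$ disjoint $s$-sets whose transversals all avoid some colour. For $k=3$ this is \cite[Theorem 3.2]{CFS}.

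\section{A better exponent: proof of Theorem~\ref{linear}}\label{extra}

A triple that meets $e$ in one element only restricts one vertex to a subset, and we may sample from that subset instead. To use this, we run Step 3 in $G$ itself.

Let $k=3$ and $\delta=1/(18t)$, and define $L,s,m,\lambda,\rho$ as before. Then $\rho^{3t}=L^{-1/2}$, so $m\rho^{3t}\to\infty$. Suppose again that $G$ has no homogeneous $s$-box. Lemmas~\ref{holder} and~\ref{union} still hold, because their proofs work for any fixed $\delta>0$. Take $V_1,\dots,V_t$ of size $N=\lfloor n/t\rfloor$.

Fix a triple $e\subseteq[t]$, a product $U=\prod_{i\in e}U_i$ with $U_i\subseteq V_i$, and a cylinder intersection $T\subseteq U$. Let $c(T)$ count the triples in $T$ that have the same status (edge or non-edge) in $G$ as $e$ has in $H$. We show that
\begin{equation}\label{host}
c(T)\ge2\rho|T|-2|U|/m-n^{2/3}N^2.
\end{equation}
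If some $|U_i|<n^{2/3}$, then $|T|\le n^{2/3}N^2$ and this is trivial. Otherwise draw the three lists from the sets $U_i$. The cells that are mapped into $T$ form a cylinder intersection $T^*$. Let $c^*$ be its number of good cells, and put $Z=(c^*-2\rho|T^*|)/m^3$. Always $Z\ge-1$, and Lemma~\ref{union} gives $Z\ge-1/m$ with probability at least $1-1/m$. Hence $\EE Z\ge-2/m$. Each cell is mapped to a uniformly random element of $U$, so $\EE Z=(c(T)-2\rho|T|)/|U|$. This gives \eqref{host}.

Now let $p(F)$ be the probability that a uniformly random tuple in $V_1\times\dots\times V_t$ agrees with $H$ on every triple in $F$. We again prove \eqref{claim} by induction on $|F|$. Let $F_1$ consist of the members of $F$ that meet $e$ in at most one element. Since $|F\setminus F_1|\le3t-1$ and $|F|\le t^3$, the induction hypothesis gives
\begin{equation}\label{ih}
p(F)\ge\rho^{3t-1}p(F_1)\qquad\text{and}\qquad p(F)\ge\rho^{t^3}.
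\end{equation}
Fix the vertices indexed by $[t]\setminus e$. The completions that satisfy $F_1$ form a product $U$, possibly empty. Those that satisfy $F$ form a cylinder intersection $T\subseteq U$. Averaging \eqref{host} gives
\[
p(F\cup\{e\})\ge2\rho\,p(F)-2p(F_1)/m-n^{2/3}/N.
\]
By \eqref{ih}, both subtracted terms are $o(\rho\,p(F))$. For the first we use $m\rho^{3t}\to\infty$, and for the second that $1/\rho$ is a fixed power of $\log n$. So \eqref{claim} holds, and $G$ contains an induced copy of $H$.\qed

\end{document}
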